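\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{paralist}
\usepackage{lmodern}
\usepackage{dsfont}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\coloneqq}{\mathrel{\mathop:}=}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\lin}{span}

\begin{document}
\title{Doob's theorem via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D07; Secondary 37A30, 47G10}
\keywords{Doob's theorem, positive semigroups, strong Feller property, kernel operators}

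\begin{abstract}
We give an elementary proof of Gerlach and Nittka's version of Doob's theorem
on the convergence of bounded, positive, irreducible strong Feller semigroups
with an invariant measure. The main observation is that a limit point of an
orbit, evaluated at a point of the state space, evolves continuously in time
but takes only countably many values. It is therefore stationary. The proof
needs neither a zero-two law nor the Jacobs--de Leeuw--Glicksberg
decomposition, and it uses no ergodic theorem and no structure theory of Banach
lattices. We also obtain convergence of the adjoint semigroup in total
variation.
\end{abstract}
\maketitle

\section{Introduction}

By a classical result of Doob~\cite{doob}, a stochastically continuous Markov
process that is irreducible and strong Feller forgets its starting point as
soon as it has an invariant probability measure, see
also~\cite[\S 4.2]{daprato}. Stettner~\cite{stettner} and
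Seidler~\cite{seidler} showed that the transition probabilities even converge
in total variation. Gerlach and Nittka~\cite[Thm~4.6]{GN} extended the theorem
to bounded positive semigroups $(T(t))_{t\ge0}$ that need not be Markovian and
are irreducible only in a weak sense. If $\mu$ is the invariant measure, then
$T(t)f$ tends to $(\int f\dx\mu)\,e$ uniformly on compact sets, where $e$ spans
the fixed space. The purpose of this article is to prove their result, with
unchanged hypotheses, from basic measure theory and the weak compactness of
balls in $L^2$.

\bigskip

We first recall what the known proofs require. The difficulty is to exclude
periodic behavior, which none of the hypotheses forbids explicitly.
In~\cite{GN} this is done by a theorem of Greiner~\cite[Kor.~3.11]{greiner},
which rests on a zero-two law. The reduction to that theorem uses Bukhvalov's
characterization of kernel operators, the Arzel\`a--Ascoli theorem and the mean
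ergodic theorem. The shortest proof of Greiner's theorem that we know is due to
Gerlach and Gl\"uck~\cite{GG17}. They apply the Jacobs--de Leeuw--Glicksberg
decomposition, identify the reversible part with a space $\ell^p(I)$ by means of
a characterization of Banach lattices with compact order intervals, and note
that a continuous group cannot move the unit vectors. Generalizations of Doob's
theorem along these lines are given in~\cite{GGK}, on the basis
of~\cite{GG19}. The coupling proof of Kulik and Scheutzow~\cite{KS} and the
recent direct proof of Forr\'e~\cite{forre} concern Markov kernels. They assume
that the transition probabilities overlap with each other or asymptotically
dominate $\mu$, which in our setting would first have to be proved.

Our argument looks at a single limit point $g$ of an orbit. In the Markovian
case it runs as follows. For every constant $c$, the $L^1$-distance from
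$T(t)g$ to $c$ does not depend on $t$, and this forces
\[ |T(t)g-c| = T(t)|g-c|. \]
Evaluating at a point $x$ with $c=(T(t)g)(x)$, we see that $g$ takes the value
$(T(t)g)(x)$ on a set of positive measure. There are only countably many such
values. Hence the continuous function $t\mapsto (T(t)g)(x)$ is constant.

That distances to fixed points are constant on limit sets is the invariance
principle for contraction semigroups, see Dafermos and Slemrod~\cite{DS}. That
kernel operators have a discrete deterministic part is known from the theory of
Harris processes~\cite{foguel}, and playing this discreteness against
continuity in time is also the idea of~\cite{GG17}. What we believe to be new
is that both can be read off from the range of one real function. No
decomposition of the space has to be constructed and no atoms have to be found.

Section~\ref{sec:kernel} contains two short and essentially known lemmas on
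kernel operators. In Section~\ref{sec:main} we determine the fixed space and
prove the main result, Theorem~\ref{thm:main}. The rest of that section
contains two complements, convergence in total variation and the removal of
the continuity assumption, and Section~\ref{sec:application} gives an example.

\section{Notations}
\label{sec:notations}

Let $\Omega$ be a second countable topological space. The bounded real Borel
functions on $\Omega$, with the supremum norm, form the space $B_b(\Omega)$;
complex functions can be treated by splitting them into real and imaginary
parts. For $A\subset\Omega$ we put
\[ J_A \coloneqq \{ f\in B_b(\Omega) : f=0 \text{ on } A \}. \]
A Borel measure is \emph{strictly positive} if it has no non-empty open nullset.

\begin{definition}
Let $\cT=(T(t))_{t\ge0}$ be a semigroup of positive linear operators on
$B_b(\Omega)$, so that $T(0)=I$ and $T(s+t)=T(s)T(t)$. We call $\cT$
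\emph{bounded} if $\sup_{t\ge0}\|T(t)\|<\infty$, and \emph{strong Feller} if
$T(t)f$ is continuous for all $t>0$ and $f\in B_b(\Omega)$. We say that $\cT$
\emph{consists of kernel operators} if for all $t>0$ and $x\in\Omega$ the
functional $T(t)'\delta_x\colon f\mapsto (T(t)f)(x)$ is integration against a
finite Borel measure. A finite Borel measure $\mu$ is \emph{invariant} if
$\int T(t)f\dx\mu=\int f\dx\mu$ for all $t\ge0$ and $f\in B_b(\Omega)$. The
space of common fixed points of the operators $T(t)$ is denoted by $\fix(\cT)$.
\end{definition}

Let $\mu$ be a positive invariant measure and write $\|f\|_1\coloneqq\int|f|\dx\mu$.
From $|T(t)f|\le T(t)|f|$ we get
\begin{equation}\label{eq:contraction}
 \|T(t)f\|_1\le\|f\|_1 \quad (t\ge0,\ f\in B_b(\Omega)),
\end{equation}
so $\cT$ extends to a contraction semigroup on $L^1(\Omega,\mu)$.

\begin{definition}\label{def:irreducible}
We call the pair $(\cT,\mu)$ \emph{irreducible} if at least one of the
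following conditions, taken from~\cite[Prop~4.3]{GN}, is satisfied.
\begin{enumerate}[(i)]
\item There is no closed set $\emptyset\neq A\subsetneq\Omega$ for which $J_A$
is $\cT$-invariant.
\item The space $\Omega$ is connected, $\mu$ is strictly positive, and some
$e_0\in\fix(\cT)$ satisfies $e_0(x)>0$ for all $x\in\Omega$.
\item The measure $\mu$ is strictly positive, and $\{0\}$ and $L^1(\Omega,\mu)$
are the only closed $\cT$-invariant ideals of $L^1(\Omega,\mu)$.
\end{enumerate}
\end{definition}

\emph{Throughout Sections~\ref{sec:kernel} and~\ref{sec:main}, $\cT$ is a
bounded, positive strong Feller semigroup of kernel operators, $\mu\neq0$ is a
positive, finite, invariant Borel measure, and $(\cT,\mu)$ is irreducible.}
Nullsets and the words ``almost everywhere'' refer to $\mu$.

\section{Limits under kernel operators}
\label{sec:kernel}

We begin by showing that the operators have densities with respect to $\mu$.
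The argument is the one of~\cite[Thm~3.4 and Lem~4.2]{GN}.

\begin{lemma}\label{lem:density}
The measure $\mu$ is strictly positive. In particular,
\begin{equation}\label{eq:rigid}
 u,v\in B_b(\Omega) \text{ continuous},\quad u\le v,\quad
 \int u\dx\mu=\int v\dx\mu \quad\Longrightarrow\quad u=v.
\end{equation}
Moreover, for all $t>0$ and $x\in\Omega$ there is
$0\le k_{t,x}\in L^1(\Omega,\mu)$ such that
\[ (T(t)f)(x)=\int k_{t,x}f\dx\mu \quad (f\in B_b(\Omega)). \]
\end{lemma}
\begin{proof}
Strict positivity needs a proof only under condition~(i). The union $O$ of all
open nullsets is a nullset by second countability, so $O\ne\Omega$. If
$f\in J_{\Omega\setminus O}$ and $t>0$, then $\int T(t)|f|\dx\mu=0$, so the open
set $\{T(t)|f|>0\}$ is contained in $O$. Thus $J_{\Omega\setminus O}$ is
invariant, and (i) gives $O=\emptyset$.

If $N$ is a Borel nullset and $t>0$, then $T(t)\one_N=0$ by~\eqref{eq:rigid}.
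Hence $T(t)'\delta_x$ is absolutely continuous, and the Radon--Nikodym theorem
provides $k_{t,x}$.
\end{proof}

The next lemma is the standard argument for the smoothing effect of a product
of two strong Feller kernels, compare~\cite[Ch.~1, \S 5]{revuz}
and~\cite[Prop~3.3]{GN}.

\begin{lemma}\label{lem:limits}
Let $(f_n)$ be a bounded sequence in $B_b(\Omega)$.
\begin{enumerate}[(a)]
\item Let $f\in B_b(\Omega)$ and assume that $\|f_n-f\|_1\to0$, or merely that
$\int (f_n-f)h\dx\mu\to0$ for all $h\in B_b(\Omega)$. Then $T(t)f_n\to T(t)f$
uniformly on compact sets for every $t>0$.
\item A subsequence of $(T(1)f_n)$ converges with respect to $\|\cdot\|_1$ to a
function in $B_b(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may take $f=0$. Let $s\coloneqq t/2$. As $(f_n)$ is bounded, the
assumption extends by density to all $h\in L^1(\Omega,\mu)$, in particular to
$h=k_{s,x}$. Hence the bounded Borel functions
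$u_n\coloneqq\sup_{m\ge n}|T(s)f_m|$ decrease pointwise to $0$. By dominated
convergence so do the continuous functions $T(s)u_n$, and by Dini's theorem
they do so uniformly on compact sets. Finally, $|T(t)f_n|\le T(s)u_n$.

(b) A subsequence of $(f_n)$ converges weakly in $L^2(\Omega,\mu)$. Its limit is
essentially bounded and so has a representative in $B_b(\Omega)$. Now apply (a)
and dominated convergence.
\end{proof}

\section{Main results}
\label{sec:main}

We first determine the fixed space. The uniqueness part is the usual lattice
argument, compare~\cite[Lem~4.1 and~4.4]{GN}.

\begin{lemma}\label{lem:fix}
There is $0\le e\in\fix(\cT)$ such that $\int e\dx\mu=1$, $e>0$ almost
everywhere, and $h=(\int h\dx\mu)\,e$ for all $h\in\fix(\cT)$.
\end{lemma}
\begin{proof}
The functions $v_n\coloneqq\sup_{t\ge n}T(t)\one$, $n\ge1$, are bounded and
lower semicontinuous, and they decrease to some $0\le v\in B_b(\Omega)$ with
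$\int v\dx\mu\ge\mu(\Omega)>0$. For $r>0$ positivity gives
$T(r)v_n\ge\sup_{t\ge n+r}T(t)\one\ge v$, whence $T(r)v\ge v$ by dominated
convergence. So $e\coloneqq T(1)v/\int v\dx\mu$ satisfies $T(r)e\ge e$, and it
is a fixed point by~\eqref{eq:rigid}.

We claim that every fixed point $h\ge0$, $h\ne0$, is positive almost everywhere.
Since $h=T(1)h$ is continuous, $U\coloneqq\{h>0\}$ is open and non-empty. For
$x\notin U$ and $t>0$ we have $\int k_{t,x}h\dx\mu=0$, so $k_{t,x}=0$ almost
everywhere on $U$. Thus $J_{\Omega\setminus U}$ is invariant. Under
condition~(i), this gives $U=\Omega$. Under~(iii), the closure of
$J_{\Omega\setminus U}$ in $L^1(\Omega,\mu)$ is a non-zero invariant ideal, so
$\mu(\Omega\setminus U)=0$. Under~(ii), the continuous function
$u\coloneqq T(1)(e_0\one_U)\le e_0$ vanishes outside $U$ and has the same
integral as $e_0\one_U$. The open set $U\cap\{u<e_0\}$ is therefore a nullset,
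hence empty. So $\one_U=u/e_0$ is continuous, and again $U=\Omega$.

Finally, let $h\in\fix(\cT)$. After subtracting a multiple of $e$ we may assume
$\int h\dx\mu=0$. From $|h|\le T(t)|h|$ and~\eqref{eq:rigid} we see that $|h|$,
and with it $h^+$ and $h^-$, are fixed points. By the claim one of $h^+$ and
$h^-$ is zero. As their integrals agree, both are zero by~\eqref{eq:rigid}.
\end{proof}

We can now prove the theorem of Gerlach and Nittka~\cite[Thm~4.6]{GN}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be second countable and let $\cT$ be a bounded, positive strong
Feller semigroup of kernel operators on $B_b(\Omega)$. Let $\mu\ne0$ be a
positive, finite, invariant Borel measure such that one of the three conditions
of Definition~\ref{def:irreducible} holds, and assume that
\begin{equation}\label{eq:continuity}
 \lim_{t\to0}\|T(t)f-f\|_1=0 \quad (f\in B_b(\Omega)).
\end{equation}
Then $\fix(\cT)=\lin\{e\}$ for a function $e$ that is positive almost
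everywhere, and
\[ \lim_{t\to\infty}T(t)f=\Bigl(\int f\dx\mu\Bigr)e \]
uniformly on compact subsets of $\Omega$ for every $f\in B_b(\Omega)$.
\end{theorem}
\begin{proof}
Let $e$ be as in Lemma~\ref{lem:fix} and let $f\in B_b(\Omega)$.
Lemma~\ref{lem:limits}(b), applied to the sequence $(T(n)f)$, yields
$t_n\to\infty$ and $g\in B_b(\Omega)$ with $\|T(t_n)f-g\|_1\to0$.

Let $c\in\R$. By~\eqref{eq:contraction} the function
$s\mapsto\|T(s)f-ce\|_1$ is non-increasing, and therefore
\[ \|T(t)g-ce\|_1=\lim_{n\to\infty}\|T(t+t_n)f-ce\|_1=\inf_{s\ge0}\|T(s)f-ce\|_1 \]
does not depend on $t\ge0$. So the two sides of the inequality
$|T(t)g-ce|\le T(t)|g-ce|$ have the same integral, and \eqref{eq:rigid} shows that
\begin{equation}\label{eq:key}
 |T(t)g-ce|=T(t)|g-ce| \quad\text{everywhere on }\Omega \quad (t>0,\ c\in\R).
\end{equation}

Fix $x$ with $e(x)>0$ and put $a(t)\coloneqq(T(t)g)(x)/e(x)$ for $t>0$.
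Evaluating \eqref{eq:key} at $x$ with $c=a(t)$, we obtain
\[ \int k_{t,x}\,|g-a(t)e|\dx\mu=0. \]
Here $k_{t,x}\neq0$ in $L^1(\Omega,\mu)$, because $\int k_{t,x}e\dx\mu=e(x)>0$.
Hence the set $\{g=a(t)e\}$ has positive measure. The sets $\{g=ce\}$,
$c\in\R$, are disjoint outside the nullset $\{e=0\}$, so only countably many of
them have positive measure. Thus \emph{$a$ has countable range}.

On the other hand, $t\mapsto T(t)g$ is continuous for $\|\cdot\|_1$ by
\eqref{eq:contraction} and~\eqref{eq:continuity}. Writing $T(t)g=T(s)T(t-s)g$
with $s>0$ fixed and using Lemma~\ref{lem:limits}(a), we see that \emph{$a$ is
continuous} on $(s,\infty)$ for every $s>0$. By the intermediate value theorem,
$a$ is constant.

Consequently, for every $t>0$ the continuous functions $T(t)g$ and $T(1)g$
agree on the dense set $\{e>0\}$, and so they are equal. Thus
$h\coloneqq T(1)g$ is a fixed point, and $h=(\int f\dx\mu)\,e$ by
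Lemma~\ref{lem:fix} and the invariance of $\mu$. The non-increasing function
$t\mapsto\|T(t)f-h\|_1$ tends to $0$ along $t_n+1$, hence as $t\to\infty$. By
Lemma~\ref{lem:limits}(a), $T(t)f=T(1)T(t-1)f$ tends to $T(1)h=h$ uniformly on
compact sets.
\end{proof}

The result on the adjoint semigroup, \cite[Thm~4.10]{GN}, follows by one more
application of Lemma~\ref{lem:limits}.

\begin{theorem}\label{thm:adjoint}
In the situation of Theorem~\ref{thm:main}, every finite signed Borel measure
$\nu$ satisfies
\[ \lim_{t\to\infty}\Bigl\|T(t)'\nu-\Bigl(\int e\dx\nu\Bigr)\mu\Bigr\|_{TV}=0. \]
In particular, every finite invariant Borel measure is a multiple of $\mu$.
\end{theorem}
\begin{proof}
The norm in question is the supremum of $|\int T(t)(f-(\int f\dx\mu)e)\dx\nu|$
over $\|f\|_\infty\le1$. So let $2\le t_n\to\infty$ and let $(f_n)$ be a bounded
sequence in $B_b(\Omega)$ with $\int f_n\dx\mu=0$. It suffices to show that
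$\int T(t_n)f_n\dx\nu\to0$ along a subsequence. By Lemma~\ref{lem:limits}(b) we
may assume that $\|T(1)f_n-g\|_1\to0$ for some $g\in B_b(\Omega)$. Then
$\int g\dx\mu=0$, and Theorem~\ref{thm:main} gives
\[ \|T(t_n-1)f_n\|_1\le\|T(1)f_n-g\|_1+\|T(t_n-2)g\|_1\to0. \]
By Lemma~\ref{lem:limits}(a), $T(t_n)f_n\to0$ pointwise, and the assertion
follows by dominated convergence.
\end{proof}

It is known from~\cite{GG19,GGK} that in theorems of this kind the divisibility
of the time parameter can take the place of continuity. In our proof this
amounts to replacing the intermediate value theorem by the pigeonhole principle.

\begin{prop}\label{prop:nocontinuity}
Theorems~\ref{thm:main} and~\ref{thm:adjoint} remain true without
assumption~\eqref{eq:continuity}.
\end{prop}
\begin{proof}
The assumption was used only to show that $a$ is constant. It is enough to know
this on $[2,\infty)$, since the last paragraph of the proof of
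Theorem~\ref{thm:main} then works with $h\coloneqq T(2)g$ and $t_n+2$.

Let $S_t\coloneqq\{k_{t,x}>0\}$. For $r\ge0$ the function $T(r)g$ is the limit
of $T(t_n+r)f$, so \eqref{eq:key} holds for it as well. As before, it follows
that $T(r)g=a(t+r)e$ almost everywhere on $S_t$. Hence
\begin{equation}\label{eq:overlap}
 \mu(S_t\cap S_{t'})>0 \quad\Longrightarrow\quad a(t+r)=a(t'+r) \text{ for all } r\ge0.
\end{equation}
Moreover, $\delta\coloneqq\inf_{t\ge1}\mu(S_t)>0$. Indeed, if
$\mu(S_{s_m})\to0$ with $s_m\ge1$, then $u_m\coloneqq T(s_m-1)(e\one_{S_{s_m}})$
is bounded and $\|u_m\|_1\to0$, whereas $(T(1)u_m)(x)=e(x)>0$. This contradicts
Lemma~\ref{lem:limits}(a).

Choose $N\in\N$ with $N\delta>\mu(\Omega)$. Given $0<\tau\le1$, put
$s\coloneqq\tau/N!$. There are $1\le i<j\le N$ with
$\mu(S_{1+is}\cap S_{1+js})>0$. Since $is\le1$, \eqref{eq:overlap} shows that
$a(t+(j-i)s)=a(t)$ for all $t\ge2$. As $\tau$ is an integer multiple of
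$(j-i)s$, we conclude that $a(t+\tau)=a(t)$ for all $t\ge2$ and $0<\tau\le1$.
\end{proof}

\section{Application}
\label{sec:application}

We illustrate the results on a totally disconnected space. Let $\Omega$ be
countable and discrete, and let $P(t)=(p_t(i,j))_{i,j\in\Omega}$, $t\ge0$, be
non-negative matrices with $P(0)=I$ and $P(s+t)=P(s)P(t)$ whose row sums are
bounded uniformly in $i$ and $t$. Assume that for all $i\ne j$ there is $t>0$
with $p_t(i,j)>0$, and that a non-zero summable row vector $\mu\ge0$ satisfies
$\mu P(t)=\mu$ for all $t$.

The matrices act on $B_b(\Omega)=\ell^\infty(\Omega)$ as kernel operators, and
the strong Feller property is automatic. If $i\in A$, $j\notin A$ and
$p_t(i,j)>0$, then $\one_{\{j\}}\in J_A$ but $P(t)\one_{\{j\}}\notin J_A$, so
condition~(i) of Definition~\ref{def:irreducible} holds. By
Theorem~\ref{thm:adjoint} and Proposition~\ref{prop:nocontinuity} there is a
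bounded vector $e$ with positive entries such that
\[ \lim_{t\to\infty}\sum_{j\in\Omega}|p_t(i,j)-e(i)\mu(j)|=0 \quad (i\in\Omega). \]
If the matrices are stochastic and $\mu$ is a probability vector, then $e=\one$,
and we recover the classical limit theorem for irreducible Markov chains in
continuous time.

\end{document}
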